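# Tropical Mirror Symmetry beyond the Stationary Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhm, Goldner and Markwig expressed the stationary descendant Gromov–Witten invariants of an elliptic curve by Feynman integrals, one tropical source graph at a time. We prove such a theorem for the whole Gromov–Witten theory. All insertions are allowed, including the odd ones, and the equality holds for homology classes on the moduli space of curves. More generally, it holds for every smooth projective fibre bundle over an elliptic curve with monodromy $\mathbb Z/N$. The fibre is arbitrary, and the monodromy twists the propagator. We deduce that the Gromov–Witten classes of such a bundle form quasimodular forms of pure weight for $\boldsymbol\Gamma_0(N)$, and we refine this graph by graph. The main step is a correspondence theorem in which one odd class imposes a tropical point condition and the other contributes a determinant.

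## 1 Introduction

### 1.1 Context: Feynman integrals and tropical covers of an elliptic curve

Dijkgraaf [Dij] wrote the generating series of simply branched covers of an elliptic curve $E$ as a sum of integrals indexed by trivalent graphs. Böhm, Bringmann, Buchholz and Markwig [BBBM] gave a meaning to each summand: it counts the tropical covers of a circle whose source is the given graph. Böhm, Goldner and Markwig [BGM, Theorems 1.1 and 2.19] extended this to descendants of the point class. The argument has two steps:

$$\text{Gromov–Witten invariants}\ \longleftrightarrow\ \text{tropical covers}\ \longleftrightarrow\ \text{Feynman integrals}.$$

The first step is the correspondence theorem of [CJMR]. The second is tropical mirror symmetry. Combined with work of Goujard and Möller [GM], it shows that each graph contributes a quasimodular form of mixed weight.

The point class is only one of the four basis elements $1,\alpha,\beta,pt$ of $H^*(E)$. The odd classes cause the difficulty. They do not both extend over a degeneration of $E$ to a cycle of lines, so the degeneration formula does not apply to them. The closest results beyond [BGM] are the following.

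- Okounkov and Pandharipande [OP2] reduce all numerical descendant invariants of $E$ to stationary ones. Li's mirror theorem [LiS] and Buryak's formula for the potential [Bur] build on this reduction.
- For the Gromov–Witten classes of $E$ in $H^*(\overline{\mathcal M}_{g,n})$, Janda [Jan] gives an algorithm that eliminates odd insertions. Oberdieck and Pixton [ObP] write the classes with point insertions as graph sums of double ramification cycles. They deduce quasimodularity of pure weight for all insertions, and for products $X\times E$.
- Averaging over the orders of the vertices removes the lower weights for trivalent graphs [ObP, LZ1]. This answers a question raised in [BGM, Section 2.6].
- For nontrivial bundles over $E$, Blomme [Blo] obtains graph sums and quasimodularity for invariants of bielliptic surfaces.

### 1.2 Part I: Generating series with arbitrary insertions

Let $X$ be a smooth projective complex variety and $\phi$ an automorphism with $\phi^N=\mathrm{id}$. Let $\theta$ be a point of order $N$ on an elliptic curve $E'$, acting by translation. Put

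$$Y=(X\times E')/\langle(\phi,\theta)\rangle,\qquad E=E'/\langle\theta\rangle,\qquad \bar X=X/\langle\phi\rangle .$$

We call the fibre bundle $Y\to E$ the *suspension* of $\phi$. If $X$ is a point and $N=1$, then $Y=E$.

For $\gamma\in H^*(E^n)$, let $C_d(\gamma)$ be the genus $g$ Gromov–Witten class of $Y$ of degree $d$ over $E$ (Definition 2.1). These classes determine the descendant invariants of $Y$ with arbitrary insertions. Our main result combines Theorems 2.7, 2.11, 2.12 and 2.15.

**Theorem 1.1.** *Let $Y$ be a suspension and let $\gamma\in H^*(E^n)$ be any homogeneous class.*

1. *The class $C_d(\gamma)$ is a weighted count of tropical covers of a circle.*
2. *For each source graph, order of the vertices and multidegree, the count of covers is a coefficient of a Feynman integral. Consequently*
$$\sum_{d\ge0}C_d(\gamma)\,q^d=\sum_\Gamma\frac{1}{|\mathrm{Aut}\,\Gamma|}\Big(\int_{E^{V(\Gamma)}}\iota_\Gamma^*\gamma\Big)\,I_\Gamma(q).\tag{1.1}$$
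*Here $\Gamma$ runs over the stable graphs in which every vertex carries a marking. The map $\iota_\Gamma\colon E^{V(\Gamma)}\to E^n$ gives each marking the coordinate of its vertex.*
3. *The series (1.1) is quasimodular of weight $2g-2+\deg\gamma$ for $\boldsymbol\Gamma_0(N)$. Each graph and order contributes a quasimodular form of mixed weight for $\boldsymbol\Gamma_1(N)$. After moving explicit constants from the vertices to the loops, which does not change the sum, each graph contributes a form of pure weight.*

The theorem of [BGM] is recovered by taking $Y=E$ and $\gamma=pt^{\otimes n}$ and integrating against psi classes. Before integration, this special case is the graph sum of [ObP]. For $Y=E$ and general $\gamma$, the psi integrals of (1.1) can also be extracted from [OP2] and [BGM].

What is new for $Y=E$ is the formula for classes with odd insertions, together with its tropical meaning. For $\phi\neq\mathrm{id}$ we know of no earlier result that allows an arbitrary fibre. The map $Y\to\bar X$ is a genus one fibration, in general without a section. Quasimodularity of higher level is expected for such fibrations in [ObP], and the group $\boldsymbol\Gamma_0(N)$ is predicted for bielliptic surfaces in [OW].

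We do not treat quotients of $X\times E'$ by non-cyclic groups of translations. For these, the monodromy around every vanishing cycle can be nontrivial, and our degeneration would be an orbifold.

### 1.3 Part II: The correspondence theorem

Most of the work lies in part (1) of Theorem 1.1. The proof has three steps.

- Monodromy invariance allows us to replace the odd classes by diagonals. This idea goes back to [OP2, Jan], and we use it in the form found in [ABPZ].
- Diagonals do extend over the degeneration. They become closures of subtori in Losev–Manin spaces, and the displacement rule of Fulton and Sturmfels [FS] turns them into tropical incidence conditions.
- The tropical covers form a balanced cycle, as in tropical homology [MZ]. We may therefore move the incidence conditions and average over them.

Section 2 states the correspondence theorem and derives mirror symmetry and quasimodularity from it. Section 3 proves it.

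## 2 Tropical mirror symmetry for suspensions

### 2.1 Gromov–Witten classes

Homology and cohomology have rational coefficients. Fix $g\ge 0$ and $n\ge1$ with $2g-2+n>0$, and fix $\eta\in H_2(\bar X)$. Write $[n]=\{1,\dots,n\}$ and

$$\mathcal M=\overline{\mathcal M}_{g,n}(\bar X,\eta).$$

If $X$ is a point, then $\mathcal M=\overline{\mathcal M}_{g,n}$.

The finite map $Y\to\bar X\times E$ induces an isomorphism in cohomology. Let $\overline{\mathcal M}_{g,n}(Y,\eta,d)$ be the space of stable maps to $Y$ whose class projects to $\eta$ and to $d[E]$. It has a projection $\rho$ to $\mathcal M$ and an evaluation map $\mathrm{ev}$ to $E^n$.

**Definition 2.1.** For $\gamma\in H^*(E^n)$, set
$$C_d(\gamma)=\rho_*\big(\mathrm{ev}^*\gamma\cap[\overline{\mathcal M}_{g,n}(Y,\eta,d)]^{\mathrm{vir}}\big)\in H_*(\mathcal M).$$

Since $E$ contains no rational curves, $\rho$ contracts no component of the source. So the psi classes, like the insertions from $\bar X$, are pulled back from $\mathcal M$. All descendant integrals over $\overline{\mathcal M}_{g,n}(Y,\eta,d)$ are therefore integrals over the classes $C_d(\gamma)$.

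Choose $\alpha,\beta\in H^1(E)$ with $\alpha\beta=pt$, and let $\alpha_i,\beta_i,pt_i$ be the pullbacks from the $i$th factor of $E^n$. For integer $m\times n$ matrices $A$ and $B$, put

$$\gamma_{A,B}=\prod_{l=1}^m\Big(\sum_iA_{li}\alpha_i\Big)\Big(\sum_iB_{li}\beta_i\Big).$$

Up to sign, every monomial with equally many $\alpha$'s and $\beta$'s has this form.

Call $A$ *elementary* if its rows have disjoint supports and each row is $\mathbf e_i$ or $\mathbf e_i-\mathbf e_j$. We allow $m=0$. For elementary $A$, the class $\gamma_{A,A}$ is a product of point classes $pt_i$ and diagonal classes $\Delta_{ij}$.

**Lemma 2.2.**

(a) *The map $C_d$ is invariant under $\mathrm{SL}_2=\mathrm{SL}(H^1(E))$. It does not depend on $(E',\theta)$, and it does not change if $\phi$ is replaced by $\phi^a$ with $a$ prime to $N$.*

(b) *An $\mathrm{SL}_2$-invariant linear map on $H^*(E^n)$ is determined by its values on the classes $\gamma_{A,A}$ with $A$ elementary.*

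*Proof.* (a) The pairs $(E',\theta)$ vary in a connected family, over which $\bar X$ is constant. The monodromy on $H^1(E)$ has finite index in $\mathrm{SL}_2(\mathbb Z)$, so it is Zariski dense. Deformation invariance gives the first two claims. If $aa'\equiv1 \bmod N$, then $(\phi^a,\theta)$ and $(\phi,a'\theta)$ generate the same group. This gives the third.

(b) By complete reducibility, the map is determined by its restriction to the invariant classes. By the first fundamental theorem for $\mathrm{SL}_2$, these are spanned by products, with disjoint indices, of classes $pt_i$ and $\alpha_i\beta_j+\alpha_j\beta_i$. The latter class equals $pt_i+pt_j-\Delta_{ij}$. ∎

In particular, $C_d$ vanishes on monomials with different numbers of $\alpha$'s and $\beta$'s.

### 2.2 Tropical Gromov–Witten classes

**Definition 2.3 (Feynman graphs).** A *Feynman graph* is a connected stable graph $\Gamma$ of genus $g$ with ends marked by $[n]$, such that every vertex carries at least one end.

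We number the vertices $1,\dots,m$ and the edges $1,\dots,r$. We orient each edge $e$, including each loop, from a vertex $s(e)$ to a vertex $t(e)$. The vertex $v$ has genus $g_v$, set of ends $S_v$, and valence $n_v$ including the ends. Sums over $\Gamma$ run over isomorphism classes, with these labels chosen once in each class. Automorphisms fix the ends, hence the vertices. They permute parallel edges and loops, and they flip loops.

For an $m\times n$ matrix $A$, let $A_\Gamma$ be the $m\times m$ matrix whose $v$th column is the sum of the columns of $A$ indexed by $S_v$. Then

$$\int_{E^m}\iota_\Gamma^*\gamma_{A,B}=\det A_\Gamma\,\det B_\Gamma .\tag{2.1}$$

Let $E_{\mathbb T}=\mathbb R/\mathbb Z$, with base point $0$.

**Definition 2.4 (labeled tropical covers).** A *labeled tropical cover* of type $\Gamma$ is a triple $\pi=(y,w,h)$. It consists of distinct positions $y_v\in(0,1)$, slopes $w_e\in\mathbb Z\setminus\{0\}$, and winding numbers $h_e\in\mathbb Z$. We require

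$$\ell_e:=\frac{y_{t(e)}-y_{s(e)}+h_e}{w_e}>0\quad\text{for all }e,\qquad \sum_{s(e)=v}w_e=\sum_{t(e)=v}w_e\quad\text{for all }v.\tag{2.2}$$

The *multidegree* is $(w_eh_e)_e\in\mathbb Z_{\ge0}^r$, and the *degree* is $d=\sum_e w_eh_e$.

These data describe a balanced map to $E_{\mathbb T}$ that contracts the ends. The edge $e$ has length $\ell_e$ and crosses the base point $h_e$ times, counted with sign. A general point has $d$ preimages, counted with the weights $|w_e|$. Hence for fixed $y$ and $d$ there are finitely many covers.

For an integer vector $a$ with sum zero, let $\mathrm{DR}_g(a)$ be the double ramification cycle, that is, the pushforward to the moduli space of curves of the virtual class of rubber maps to $\mathbb P^1$. It satisfies $\mathrm{DR}_g(-a)=\mathrm{DR}_g(a)$ and $\mathrm{DR}_g(0)=(-1)^g\lambda_g$. It is a polynomial in $a$ of degree at most $2g$; see [JPPZ, Pix, Spe] and [BMP, Section 6.2]. Put

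$$\mathrm{DR}_\Gamma(w)=\prod_v\mathrm{DR}_{g_v}\big(0^{S_v},(w_e)_{s(e)=v},(-w_e)_{t(e)=v}\big)\in H^*(\overline{\mathcal M}_\Gamma),\qquad \overline{\mathcal M}_\Gamma=\prod_v\overline{\mathcal M}_{g_v,n_v}.$$

The fibre $X$ enters as follows. For $h\in(\mathbb Z/N)^r$, let $\mathcal M_\Gamma(h)$ be the space of tuples of stable maps $f_v$ to $X$, of type $(g_v,n_v)$ and with total class projecting to $\eta$, subject to one condition for each edge $e$. The value at the head of $e$ must be the image under $\phi^{h_e}$ of the value at its tail. The virtual class of $\mathcal M_\Gamma(h)$ is the refined pullback of the product of the virtual classes along the graphs of the $\phi^{h_e}$.

There is a stabilization map $\mathrm{st}\colon\mathcal M_\Gamma(h)\to\overline{\mathcal M}_\Gamma$. After projection to $\bar X$ the $f_v$ glue, which gives a map $\xi\colon\mathcal M_\Gamma(h)\to\mathcal M$. Write $[h]$ for the basis elements of $\mathbb Q[\mathbb Z/N]$, and define a linear map

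$$\Phi_\Gamma\colon H^*(\overline{\mathcal M}_\Gamma)\otimes\mathbb Q[\mathbb Z/N]^{\otimes r}\to H_*(\mathcal M),\qquad D\otimes\bigotimes_e[h_e]\mapsto\xi_*\big(\mathrm{st}^*D\cap[\mathcal M_\Gamma(h)]^{\mathrm{vir}}\big).$$

Replacing $f_v$ by $\phi^{b_v}f_v$ shows that

$$\Phi_\Gamma\text{ is invariant under }h_e\mapsto h_e+b_{t(e)}-b_{s(e)}\qquad\text{for every }b\in\mathbb Z^m.\tag{2.3}$$

If $X$ is a point, $\Phi_\Gamma$ is the pushforward from $\overline{\mathcal M}_\Gamma$ to $\overline{\mathcal M}_{g,n}$.

**Definition 2.5 (multiplicity).** We set
$$\mathrm{mult}(\pi)=\prod_e|w_e|\cdot\Phi_\Gamma\Big(\mathrm{DR}_\Gamma(w)\otimes\bigotimes_e[h_e]\Big).$$

**Definition 2.6 (tropical Gromov–Witten classes).** Let $A,B$ be integer $m\times n$ matrices. Call $p\in E_{\mathbb T}^m$ *general* if, for every $\Gamma$ with $m$ vertices, all solutions $y\in E_{\mathbb T}^m$ of $A_\Gamma y=p$ have distinct nonzero coordinates. This excludes a finite union of proper subtori. For general $p$, put

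$$C_d^{\mathrm{trop}}(A,B;p)=\sum_{\Gamma}\frac{\mathrm{sgn}(\det A_\Gamma)\,\det B_\Gamma}{|\mathrm{Aut}\,\Gamma|}\sum_{\pi}\mathrm{mult}(\pi).$$

Here $\Gamma$ runs over the Feynman graphs with $m$ vertices and $\det A_\Gamma\ne0$. The inner sum runs over the labeled covers of type $\Gamma$ and degree $d$ with $A_\Gamma y=p$.

Thus a factor $\alpha_i$ fixes the image of the end $i$ in $E_{\mathbb T}$. The $\beta$'s affect only the weight of a cover.

**Theorem 2.7 (correspondence theorem).** *For all $A$, $B$, $d$ and every general $p$,*
$$C_d(\gamma_{A,B})=C_d^{\mathrm{trop}}(A,B;p).$$

The proof is given in Section 3.

**Example 2.8.** Let $Y=E$, $g=1$, $n=4$ and $\gamma=\alpha_1\beta_3\alpha_2\beta_4$. The source of a cover has no bridge, so $\Gamma$ is a cycle with two rational vertices. The ends are distributed as $13|24$, with sign $+1$, or as $14|23$, with sign $-1$. For each divisor $w$ of $d$ there are $d/w$ unlabeled covers, each with edge weight factor $w^2$. Hence for $d\geq1$

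$$C_d(\alpha_1\beta_3\alpha_2\beta_4)=d\,\sigma_1(d)\,\big(\xi_*[\overline{\mathcal M}_{13|24}]-\xi_*[\overline{\mathcal M}_{14|23}]\big)\in H_4(\overline{\mathcal M}_{1,4}).$$

### 2.3 Feynman integrals

**Definition 2.9 (the twisted propagator).** We define
$$P(x,q)=\sum_{h\in\mathbb Z}\frac{q^hx}{(1-q^hx)^2}\,[h],$$
with values in the group algebra of $\mathbb Z/N$. For a non-loop edge $e$, put
$$P_e^{(j)}=\big((x\partial_x)^jP\big)(x_{s(e)}/x_{t(e)},\,q_e).$$
For a loop, use the same formula with the term $h=0$ omitted.

For $N=1$ this is the propagator of [BGM].

Given an order $\Omega$ of the vertices, we expand the $h$th term for the edge $e$ as

$$\frac{q^hx}{(1-q^hx)^2}=\begin{cases}\sum_{w>0}w\,q^{wh}x^w&\text{if }h>0,\text{ or if }h=0\text{ and }s(e)<_\Omega t(e),\\[2pt] \sum_{w<0}|w|\,q^{wh}x^w&\text{otherwise.}\end{cases}\tag{2.4}$$

**Definition 2.10 (Feynman integrals).** Choose a polynomial $\sum_jD_j\,w_1^{j_1}\cdots w_r^{j_r}$ of degree at most $2\sum_vg_v$ that agrees with $\mathrm{DR}_\Gamma(w)$ on balanced $w$. Put

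$$F_\Gamma=\sum_j\Phi_\Gamma\big(D_j\otimes P_1^{(j_1)}\otimes\dots\otimes P_r^{(j_r)}\big),\qquad I_{\Gamma,\Omega}(q_1,\dots,q_r)=\mathrm{coef}_{[x_1^0\cdots x_m^0]}F_\Gamma,$$

where $F_\Gamma$ is expanded by (2.4). Finally, put
$$I_\Gamma(q)=\frac1{m!}\sum_\Omega I_{\Gamma,\Omega}(q,\dots,q).$$

Theorem 2.12 shows that the choice of polynomial does not matter.

Two conventions differ from [BGM]. We prescribe which end goes to which point, so we average over the orders instead of summing. We also orient loops, which doubles the loop propagator and is compensated by the flips in $\mathrm{Aut}\,\Gamma$.

### 2.4 (Tropical) mirror symmetry for suspensions

**Theorem 2.11 (mirror symmetry).** *Equation (1.1) holds for every $\gamma\in H^*(E^n)$.*

*For a nonzero monomial $\gamma=\alpha_{i_1}\beta_{j_1}\cdots\alpha_{i_m}\beta_{j_m}$ and any fixed order $\Omega$ of $\{1,\dots,m\}$, we also have*
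$$\sum_{d\ge 0}C_d(\gamma)\,q^d=\sum_{\kappa\in \mathfrak S_m}\mathrm{sgn}(\kappa)\sum_\Gamma\frac{I_{\Gamma,\Omega}(q,\dots,q)}{|\mathrm{Aut}\,\Gamma|}.$$
*Here $\Gamma$ runs over the Feynman graphs with $m$ vertices, numbered so that $i_v\in S_v$, for which $j_{\kappa(v)}\in S_v$ for all $v$.*

As in the stationary case, this follows from a finer tropical statement.

**Theorem 2.12 (tropical mirror symmetry).** *Fix a Feynman graph $\Gamma$ and distinct positions $y_v\in(0,1)$, and let $\Omega$ be the order they define. Then*
$$\sum_{\pi=(y,w,h)}\mathrm{mult}(\pi)\,q_1^{w_1h_1}\cdots q_r^{w_rh_r}=I_{\Gamma,\Omega}(q_1,\dots,q_r),$$
*where the sum runs over the labeled covers of type $\Gamma$ with these positions.*

For descendants of $E$ the vertex contributions have a closed form. Let $\mathcal S(z)=\frac{\sinh(z/2)}{z/2}$.

**Corollary 2.13 (all descendants of $E$).** *Let $Y=E$ and $k_1,\dots,k_n\ge0$, and put $K_v=\sum_{i\in S_v}k_i$. Integrating Theorems 2.11 and 2.12 against $\prod_i\psi_i^{k_i}$ leaves only the graphs with $K_v=2g_v-3+n_v$ for all $v$. For these graphs it replaces $\mathrm{DR}_\Gamma(w)$ by*

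$$\prod_v\frac{K_v!}{\prod_{i\in S_v}k_i!}\ \cdot\ \mathrm{coef}_{[z_1^{2g_1}\cdots z_m^{2g_m}]}\frac{\prod_e\mathcal S(w_ez_{s(e)})\,\mathcal S(w_ez_{t(e)})}{\prod_v\mathcal S(z_v)}.\tag{2.5}$$

*Thus every descendant series of $E$ is an explicit combination of the Feynman integrals with vertex contributions of [BGM, Definition 2.14].*

### 2.5 The bijection

*Proof of Theorem 2.12.* We follow the bijection of [BBBM, BGM] and keep track of the winding numbers. By (2.4), a term of $P_e^{(j_e)}$ has the form

$$|w_e|\,w_e^{j_e}\,q_e^{w_eh_e}\,(x_{s(e)}/x_{t(e)})^{w_e}\,[h_e].$$

Since $|y_{t(e)}-y_{s(e)}|<1$, the pairs $(w_e,h_e)$ that occur are exactly those with $\ell_e>0$. This includes loops, for which $h_e=0$ is excluded on both sides.

A product of such terms has degree zero in $x_v$ exactly when $w$ is balanced at $v$. So the choices $(w,h)$ that contribute to the constant term are the labeled covers. For each of them, the sum over $j$ gives $\mathrm{mult}(\pi)\prod_eq_e^{w_eh_e}$. ∎

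*Proof of Theorem 2.11.* Both sides of (1.1) vanish on monomials with different numbers of $\alpha$'s and $\beta$'s, so let $\gamma=\gamma_{A,B}$. Integrate Theorem 2.7 over $p\in E_{\mathbb T}^m$. The mean number of solutions of $A_\Gamma y=p$ with a given order is $|\det A_\Gamma|/m!$. Theorem 2.12 and (2.1) now give (1.1).

For the second formula, take $A$ and $B$ with rows $\mathbf e_{i_l}$ and $\mathbf e_{j_l}$, and take $p$ with order $\Omega$. A graph contributes only if $A_\Gamma$ and $B_\Gamma$ are permutation matrices. We number its vertices so that $A_\Gamma$ is the identity, and apply Theorems 2.7 and 2.12. ∎

*Proof of Corollary 2.13.* The integral factors over the vertices. At a vertex without edges, the claim is the $\lambda_g$ formula [FP].

At any other vertex $v$, choose $i\in S_v$. By rigidification (see (R3) in Section 3.1), the factor is the connected invariant of $\mathbb P^1$ relative to $0$ and $\infty$ with insertions $\tau_{k_i}(pt)\prod_{j\in S_v\setminus i}\tau_{k_j}(1)$. The psi classes agree, because the only unstable components of the source are unmarked cylinders. For dimension reasons the factor vanishes unless $K_v=2g_v-3+n_v$.

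If $|S_v|=1$, the claim is the one-point series of [OP1], as recalled in [BGM, Section 2.5]. In general we use induction on $|S_v|$. Since $\chi(\mathbb C^*)=0$, the Virasoro constraints [OP2, Theorem 3] have first order, so they apply to connected invariants. They remove an insertion $\tau_k(1)$ by summing over the replacements

$$\tau_l(1)\mapsto\tbinom{k+l-1}{k}\tau_{k+l-1}(1),\qquad \tau_l(pt)\mapsto\tbinom{k+l}{k}\tau_{k+l-1}(pt)$$

of one other insertion, with $\tau_{-1}=0$. By induction, these terms equal $l/K_v$ and $(k+l)/K_v$ times the claimed value. The fractions add up to $1$. ∎

### 2.6 Quasimodularity

We call a series with values in $H_*(\mathcal M)$ quasimodular if its coordinates are.

The integrals $I_\Gamma$ need not have pure weight. For $Y=E$ and $g=n=1$, the two graphs contribute $-\frac1{24}$ and $\sum_{d\geq1}\sigma_1(d)q^d$, and only the sum is homogeneous. This suggests moving constants from the vertices to the loops.

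**Definition 2.14 (completed Feynman integrals).** Define $\widetilde F_\Gamma$ like $F_\Gamma$, with two changes:

- keep only the terms $D_j$ with $\sum_ej_e=2\sum_vg_v$;
- for each loop $e$, replace $P_e^{(j)}$ by $P_e^{(j)}+\zeta(-1-j)\,[0]$.

Let $\widetilde I_\Gamma(q)$ be the average over all orders of the constant term of $\widetilde F_\Gamma$, with all $q_e=q$.

**Theorem 2.15.** *Let $\Gamma$ be a Feynman graph with $m$ vertices.*

(a) *Let $c_1,\dots,c_r$ be positive integers and $M=N\,\mathrm{lcm}(c_1,\dots,c_r)$. For every order $\Omega$, the series $I_{\Gamma,\Omega}(q^{c_1},\dots,q^{c_r})$ is quasimodular for $\boldsymbol\Gamma_1(M)$, of mixed weight at most $2g-2+2m$.*

(b) *The series $\widetilde I_\Gamma$ is quasimodular for $\boldsymbol\Gamma_1(N)$, of pure weight $2g-2+2m$. Equation (1.1) remains true with $\widetilde I_\Gamma$ in place of $I_\Gamma$.*

(c) *For homogeneous $\gamma$, the series $\sum_dC_d(\gamma)q^d$ is quasimodular for $\boldsymbol\Gamma_0(N)$, of pure weight $2g-2+\deg\gamma$.*

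Part (a) is close to [Blo, Theorem 5.19], which treats graph sums with congruence conditions on the winding numbers. We prove it together with (b) and (c). The residue method is that of [GM, ObP], and the averaging argument adapts [LZ1, LZ2] to higher level.

Fix $M\ge1$ and write $q=e^{2\pi \mathrm i\tau}$. The function

$$Z(x)=\frac12+\sum_{l\ge0}\frac{q^{Ml}x}{1-q^{Ml}x}-\sum_{l\ge1}\frac{q^{Ml}/x}{1-q^{Ml}/x}$$

satisfies $Z(q^Mx)=Z(x)+1$ and $Z(1/x)=-Z(x)$. So $Z_h(x)=Z(q^hx)-h/M$ depends only on $h$ modulo $M$. Write $Z_h^{(j)}=(x\partial_x)^jZ_h$. Then

$$Z_h(q^lx)=Z_{h+l}(x)+\frac lM,\qquad Z_h(1/x)=-Z_{-h}(x),\qquad Z^{(1)}_h(x)=\sum_{l\equiv h\ (M)}\frac{q^lx}{(1-q^lx)^2}.\tag{2.6}$$

Define $G_{k,h}$ by the Laurent expansion

$$Z_h(e^z)=-\frac{\delta_{h,0}}z+\sum_{k\ge1}G_{k,h}\frac{z^{k-1}}{(k-1)!}.\tag{2.7}$$

Up to a factor depending only on $k$, the series $G_{k,h}$ is the classical Eisenstein series $\sum'(l\tau+l')^{-k}$, summed over $l\equiv h \bmod M$ and $l'\in\mathbb Z$. For $k\le2$ one uses Hecke summation and takes the holomorphic part; see [DS, Chapter 4]. Thus $G_{k,h}$ is quasimodular of weight $k$ for $\boldsymbol\Gamma_1(M)$.

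The group $\boldsymbol\Gamma_0(M)$ acts on the ring of such forms through their almost holomorphic completions. The invariants are the quasimodular forms for $\boldsymbol\Gamma_0(M)$. A matrix with upper left entry $a$ sends $G_{k,h}$ to $G_{k,ah}$.

Let $R_m$ be the graded polynomial ring over $\mathbb C$ in the symbols $G_{k,h}$, of weight $k$, and $Z_h^{(j)}[u,v]$, of weight $j+1$, for $u\neq v$ in $\{1,\dots,m\}$. We identify $Z_h^{(j)}[u,v]$ with $(-1)^{j+1}Z_{-h}^{(j)}[v,u]$. The symbols stand for the following functions of $x\in(\mathbb C^*)^m$ and $y\in\mathbb R^m$:

$$Z_h^{(0)}[u,v]=Z_h(x_u/x_v)+\frac{y_u-y_v}M,\qquad Z_h^{(j)}[u,v]=Z_h^{(j)}(x_u/x_v)\quad(j\ge1).$$

They are invariant under $(x_v,y_v)\mapsto(q^Mx_v,\,y_v-M)$. If no difference $y_u-y_v$ is an integer, let $\langle F\rangle_y$ be the mean of $F$ over the torus $|x_v|=|q|^{-y_v}$.

**Lemma 2.16.** *Let $F\in R_m$ be homogeneous of weight $k$.*

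(i) *For fixed $y$, the mean $\langle F\rangle_y$ is a polynomial in the Eisenstein series (2.7), of mixed weight at most $k$.*

(ii) *The average of $\langle F\rangle_y$ over $y\in[0,M]^m$ is such a polynomial of pure weight $k$. For $a$ prime to $M$, taking this average commutes with multiplying all indices $h$ by $a$.*

*Proof.* We use induction on $m$, the case $m=1$ being trivial. For $m\geq2$ we integrate out the last variable.

The poles in $x_m$ lie at $x_m=q^lx_v$ with $v<m$ and $l\in\mathbb Z$. Substitute $x_m=q^lx_ve^z$ and $y_m=y_v-l+M\varepsilon$. By (2.6),

$$Z_h^{(0)}[m,v]=\varepsilon+Z_{h+l}(e^z),\qquad Z_h^{(0)}[m,u]=\varepsilon+\sum_{j\ge0}Z^{(j)}_{h+l}[v,u]\frac{z^j}{j!}\quad(u\ne v).$$

The other symbols involving $m$ are $z$-derivatives of these. Let $\mathrm{Res}_{v,l}H\in R_{m-1}[\varepsilon]$ be the coefficient of $z^{-1}$ in $H$. Give $\varepsilon$ weight $1$ and $z$ weight $-1$. By (2.7) the substitution is homogeneous, so $\mathrm{Res}_{v,l}$ lowers the weight by one.

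Put $U=Z_0^{(0)}[m,1]$. Each difference $Z_h^{(0)}[m,v]-U$ is independent of $y_m$ and invariant under $x_m\mapsto q^Mx_m$. Hence $F=\sum_jF_jU^j$, where $F_j\in R_m$ has weight $k-j$ and has the same two properties.

(i) Let $H=\sum_jF_jB_{j+1}(U)/(j+1)$, where $B_{j+1}$ is the Bernoulli polynomial. With $y$ fixed, $H(q^Mx_m)-H(x_m)=F$. By the residue theorem, the mean of $F$ over $x_m$ is

$$-\sum_{y_m-M<y_v-l<y_m}\mathrm{Res}_{v,l}H.$$

In each term $\varepsilon$ is a constant. So this is an element of $R_{m-1}$ of mixed weight at most $k$, and induction applies.

(ii) Let $H=\sum_jF_jU^{j+1}/(j+1)$, so that $\partial H/\partial y_m=F/M$. Let $f(y_m)$ be the mean of $H$ over the circle $|x_m|=|q|^{-y_m}$. This function is $M$-periodic and piecewise polynomial. At $y_m=y_v-l$ it jumps by $\mathrm{Res}_{v,l}H|_{\varepsilon=0}$. Between the jumps, its derivative is the mean of $F/M$. Integrating over one period shows that the average of $F$ over $x_m$ and $y_m$ is

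$$-\sum_{v<m}\ \sum_{l\bmod M}\mathrm{Res}_{v,l}H\big|_{\varepsilon=0}.$$

This element of $R_{m-1}$ is homogeneous of weight $k$. Multiplying the indices by $a$ fixes $U$ and carries $\mathrm{Res}_{v,l}$ to $\mathrm{Res}_{v,al}$, so it commutes with this step. ∎

We also need a theorem of Bae, Molcho and Pixton [BMP, Theorem 6.1], in the untwisted case. Let $\widetilde{\mathrm{DR}}_g$ be the homogeneous part of degree $2g$ of the polynomial $\mathrm{DR}_g$. Let $\mathrm{gl}_l$ glue the last $l$ pairs of markings. Then

$$\mathrm{DR}_g(a)=\sum_{l=0}^g\frac{1}{2^l\,l!}\,(\mathrm{gl}_l)_*\sum_{w_1,\dots,w_l>0}w_1\cdots w_l\ \widetilde{\mathrm{DR}}_{g-l}(a,w_1,-w_1,\dots,w_l,-w_l),\tag{2.8}$$

where each $\sum_{w>0}w^{1+j}$ is read as $\zeta(-1-j)$.

*Proof of Theorem 2.15.* (a) Put $q_e=q^{c_e}$. Since $N$ divides $M/c_e$, equation (2.6) gives

$$P_e^{(j)}=\sum_{h\bmod M/c_e}Z^{(j+1)}_{c_eh}[s(e),t(e)]\,[h]\tag{2.9}$$

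for a non-loop edge. For a loop we use (2.7) and the expansion $\frac{e^z}{(1-e^z)^2}=z^{-2}+\sum_{j\ge0}\zeta(-1-j)\frac{z^j}{j!}$. They give

$$P_e^{(j)}+\zeta(-1-j)[0]=\sum_{h\bmod M/c_e}G_{j+2,\,c_eh}\,[h].\tag{2.10}$$

So the coordinates of $F_\Gamma$ lie in $R_m$ and have weight at most $2r+2\sum_vg_v=2g-2+2m$.

If $y\in(0,1)^m$ has order $\Omega$, the expansions (2.4) converge absolutely and uniformly on the torus $|x_v|=|q|^{-y_v}$. Hence $I_{\Gamma,\Omega}=\langle F_\Gamma\rangle_y$, and Lemma 2.16(i) applies.

(b) Take all $c_e=1$ and $M=N$. By (2.9) and (2.10), $\widetilde F_\Gamma$ is homogeneous of weight $2g-2+2m$. By (2.3) and (2.6), it is invariant under each substitution $x_v\mapsto qx_v$. So the average of $\langle\widetilde F_\Gamma\rangle_y$ over $[0,N]^m$ equals its average over $[0,1]^m$, which is $\widetilde I_\Gamma$. Lemma 2.16(ii) gives the first claim.

For the second claim, split every completed loop propagator into $P_e^{(j)}$ and the constant $\zeta(-1-j)[0]$. A vertex with $L$ loops contributes a factor $2^LL!$ to $|\mathrm{Aut}\,\Gamma|$. Choosing the constant for $l$ of these loops therefore gives the coefficient

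$$\binom Ll\frac1{2^LL!}=\frac1{2^l\,l!}\cdot\frac1{2^{L-l}(L-l)!}.$$

By the gluing axiom for the virtual classes of $X$ [Beh], $\Phi_\Gamma$ does not change if we contract a loop labeled $[0]$ and push $D$ forward along the gluing map. Contract all loops that carry the constant, and collect the terms that give the same graph $\Gamma'$. By (2.8) at each vertex, they add up to $I_{\Gamma'}/|\mathrm{Aut}\,\Gamma'|$. The map $\iota_\Gamma$ is not affected by the contraction.

(c) Only graphs with $2m=\deg\gamma$ contribute to (1.1). So (b) gives the weight, and quasimodularity for $\boldsymbol\Gamma_1(N)$.

Take a matrix in $\boldsymbol\Gamma_0(N)$ with upper left entry $a$, and let $aa'\equiv1\bmod N$. By Lemma 2.16(ii), it acts on $\widetilde I_\Gamma$ by multiplying the indices of $Z$ and $G$ in (2.9) and (2.10) by $a$. This is the same as replacing $[h]$ by $[a'h]$, that is, replacing $\phi$ by $\phi^{a'}$. By Lemma 2.2(a), the sum over all graphs does not change. ∎

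**Example 2.17 (the level is needed).** Let $N$ be prime, $g=n=1$ and $\eta=0$. A loop with winding number $h$ contributes the Lefschetz number $\chi(X^{\phi^h})$. With $G_2=-\frac1{24}+\sum_{d\geq1}\sigma_1(d)q^d$, equation (1.1) gives

$$\sum_{d\geq0}\deg C_d(pt)\,q^d=\chi(X^\phi)\,G_2(q)+\big(\chi(X)-\chi(X^\phi)\big)\,G_2(q^N).$$

This has level one only if $\chi(X)=\chi(X^\phi)$.

## 3 The correspondence theorem and Losev–Manin spaces

We now prove Theorem 2.7. From Section 2 we use only Sections 2.1 and 2.2.

### 3.1 Relative maps and rubber maps

Consider stable maps to $X\times\mathbb P^1$ relative to the fibres over $0$ and $\infty$, with the relative points marked. The source may be disconnected, but each connected component must have positive degree over $\mathbb P^1$. Write $\mathcal R$ for such a moduli space and $\mathcal R^\sim$ for its rubber version.

A connected component is a *cylinder* if it has genus $0$, class $0$ in $X$, no interior marking, and one relative point on each side. Let $\epsilon$ be the map from $\mathcal R$ or $\mathcal R^\sim$ to the product, over the components, of the spaces of stable maps to $X$. The factor for a cylinder is $X$ itself.

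We use four standard facts.

**(R1) Degeneration** [LiJ]. Suppose the target degenerates into two pieces that meet along copies of $X$. Then the virtual class specializes to
$$\sum\frac{\prod w}{|\mathrm{Aut}|}\ \mathrm{gl}_*\Delta^!\big([\mathcal R_1]^{\mathrm{vir}}\times[\mathcal R_2]^{\mathrm{vir}}\big).$$
The sum runs over the splittings of the discrete data, the $w$ are the contact orders at the new nodes, and $\Delta^!$ matches the evaluations there. The same formula, with rubber spaces for the unparametrized pieces, gives the intersection of $[\mathcal R]^{\mathrm{vir}}$ or $[\mathcal R^\sim]^{\mathrm{vir}}$ with the divisor along which the expanded target breaks with a prescribed distribution of markings. Compare [BSSZ, Section 2.2].

**(R2) Disconnected sources** [AF]. The class $\epsilon_*[\mathcal R]^{\mathrm{vir}}$ is the product of the classes of the connected components. This remains true with evaluation classes inserted. A cylinder of degree $w$ contributes $[X]/w$.

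**(R3) Rigidification** [MP, Section 1.5]. If $i$ is an interior marking, then $[\mathcal R^\sim]^{\mathrm{vir}}$ is the pushforward of $\mathrm{ev}_i^*[X\times\{1\}]\cap[\mathcal R]^{\mathrm{vir}}$.

**(R4) Product formula** [LQ]. Suppose the source is connected and of stable type. Then $[\mathcal R]^{\mathrm{vir}}$ pushes forward to the refined fibre product, over the moduli space of curves, of the virtual classes for $X$ and for $(\mathbb P^1,0,\infty)$.

**Lemma 3.1.**

(a) *We have $\epsilon_*[\mathcal R]^{\mathrm{vir}}=0$ unless all components are cylinders.*

(b) *Suppose there is an interior marking. Then $\epsilon_*[\mathcal R^\sim]^{\mathrm{vir}}=0$ unless exactly one component is not a cylinder. In that case this component contributes $\mathrm{st}^*\mathrm{DR}\cap[\overline{\mathcal M}(X)]^{\mathrm{vir}}$, and each cylinder of degree $w$ contributes $[X]/w$.*

For $X$ a point, the vanishing in (b) appears in [BSSZ, Section 2.2].

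*Proof.* (a) By (R2), we may assume that the source is connected and not a cylinder. Define the *size* of a component as $2g'-2+n'+\deg\eta'$. Here $g'$ is its genus, $n'$ counts all its markings, and $\deg\eta'$ is its degree for a fixed ample divisor on $X$. The size is nonnegative, is additive under gluing, and vanishes only for cylinders. We use induction on the size.

Put $T=\epsilon_*[\mathcal R]^{\mathrm{vir}}$. Degenerate $\mathbb P^1$ into two lines and apply (R1). If a term has at least two non-cylinders, each has smaller size, so the term vanishes. Exactly two terms have a single non-cylinder, one for each line. Each of them equals $T$, since the factors $w$ and $1/w$ cancel. Thus $T=2T$, and $T=0$.

(b) Rigidify at the marking by (R3), and apply (R2). The components that do not carry this marking have no insertion, so by (a) they must be cylinders. The remaining component is computed by (R4) and by (R3) for $\mathbb P^1$. ∎

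### 3.2 Diagonal insertions as toric cycles

Fix $d\ge1$. By Lemma 2.2 we may choose $(E',\theta)$ freely.

Take a one-parameter family $\mathcal E'$ of elliptic curves, with smooth total space, that degenerates to a cycle of $2N$ lines. We require a section $\theta$ of order $N$ whose translation rotates the cycle by two steps. For $N\ge2$, the universal curve with full level $2N$ near a cusp has these properties. For $N=1$, any fibre of type $I_2$ will do.

Put $\mathcal E=\mathcal E'/\langle\theta\rangle$ and $\mathcal Y=(X\times\mathcal E')/\langle(\phi,\theta)\rangle$. Both actions are free, so $\mathcal Y$ is smooth. It maps to $\mathcal E$ and to $\bar X$.

The special fibre of $\mathcal E$ is a cycle of two lines $\mathbb P_1$ and $\mathbb P_2$. That of $\mathcal Y$ is $(X\times\mathbb P_1)\cup(X\times\mathbb P_2)$. After choosing the orientation of the cycle suitably, $\infty\in\mathbb P_1$ is glued to $0\in\mathbb P_2$ by the identity of $X$, and $\infty\in\mathbb P_2$ is glued to $0\in\mathbb P_1$ by $\phi$. The second node plays the role of the base point of $E_{\mathbb T}$. As usual, the two nodes are expanded independently.

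We may assume that the zero section $o$ meets $\mathbb P_1$ at $1$. We also write $o$ for the point $1\in\mathbb P_2$.

For $I\subset[n]$, let $L_I$ be the Losev–Manin space [LM] of chains of lines marked by $I\sqcup\{o\}$. The markings may coincide, and every line carries one. It is a smooth projective toric variety with torus $(\mathbb C^*)^I$. Its toric strata $V(\sigma)$ are indexed by the ordered partitions $\sigma$ of $I\sqcup\{o\}$. The cone of $\sigma$ consists of the $y\in\mathbb R^I$ that, with $y_o=0$, are constant on each block and weakly increasing from block to block.

A relative map to $X\times\mathbb P^1$ with interior markings $I$ defines a point of $L_I$. Namely, mark the expanded $\mathbb P^1$ by $o$ and by the images of the markings, and contract the unmarked lines.

For $I\sqcup J=[n]$, define a linear map

$$\Psi_{I,J}\colon A^*(L_I\times L_J)\to H_*(\mathcal M)$$

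as follows. Take the terms of the degeneration formula for $\overline{\mathcal M}_{g,n}(Y,\eta,d)$ in which $I$ lies over $\mathbb P_1$ and $J$ lies over $\mathbb P_2$. Cap them with the pullback of the given class, push forward to $\mathcal M$, and add. Since $d\ge1$ and the glued source is connected, all components have positive degree over $\mathbb P_1$ or $\mathbb P_2$.

Let $A$ be elementary. Call $(I,J)$ *compatible* with $A$ if every row $\mathbf e_i$ has $i\in I$, and every row $\mathbf e_i-\mathbf e_j$ is supported in $I$ or in $J$. Then $A$ splits into blocks $A_I$ and $A_J$. Let $T_I\subset L_I$ and $T_J\subset L_J$ be the closures of the subtori defined by these blocks.

**Lemma 3.2.** *For elementary $A$,*
$$C_d(\gamma_{A,A})=\sum_{(I,J)\ \mathrm{compatible}}\Psi_{I,J}\big([T_I]\times[T_J]\big).$$

*Proof.* Every expansion of $\mathcal Y$ is pulled back from an expansion of $\mathcal E$. So the moduli space of stable maps to expansions of $\mathcal Y$ carries a family of nodal target curves. This family has sections $s_o,s_1,\dots,s_n$, all in its smooth locus.

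Consider the line bundles $\mathcal L_{ij}=s_j^*\mathcal O(s_i)$. On a general fibre, $c_1(\mathcal L_{oj})=\mathrm{ev}^*pt_j$ and $c_1(\mathcal L_{ij})=\mathrm{ev}^*\Delta_{ij}$. Hence $\mathrm{ev}^*\gamma_{A,A}$ extends over the family as a product of first Chern classes, and we can cap (R1) with it.

On a term of (R1), the bundle $\mathcal L_{ij}$ is trivial if the two sections lie on different sides. So only compatible pairs contribute. If the sections lie on the same side, $\mathcal L_{ij}$ is the pullback of the Losev–Manin divisor where the two markings coincide. This holds because contracting unmarked lines is an isomorphism near the sections.

The divisors given by the rows of $A_I$ intersect, as schemes, in the Losev–Manin space with the corresponding markings identified. That space is smooth and irreducible, has the expected codimension, and meets the torus. So it equals $T_I$. The same argument applies to $J$. ∎

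For an ordered partition $\sigma=(S_1,\dots,S_m)$ of $[n]$, fix positions $0<y_1<\dots<y_m<1$ and put

$$W(\sigma)=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\sum_\pi\mathrm{mult}(\pi).$$

Here $\Gamma$ runs over the Feynman graphs whose vertex $v$ carries $S_v$, and $\pi$ runs over the covers of degree $d$ with these positions. By (2.2), the result does not depend on the positions. We write $A_\sigma$ and $\iota_\sigma$ for $A_\Gamma$ and $\iota_\Gamma$.

**Lemma 3.3.** *The class $\Psi_{I,J}([V(\sigma_1)]\times[V(\sigma_2)])$ vanishes unless $\{o\}$ is a block of both $\sigma_1$ and $\sigma_2$. In that case it equals $W(\sigma)$, where $\sigma$ is the concatenation of $\sigma_1$ and $\sigma_2$ with these two blocks deleted.*

*Proof.* Each stratum is a transversal intersection of boundary divisors. Applying the second form of (R1) to one divisor after another breaks the target into a cycle of levels, one for each block. The two levels that contain $o$ are parametrized, and the others are rubber. Each configuration has as its weight the product of the contact orders at all its nodes, divided by the order of its automorphism group.

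The gluing conditions and the map to $\mathcal M$ factor through $\epsilon$ on each level, so Lemma 3.1 applies. In a nonzero term, a parametrized level consists of cylinders. In particular it carries no marking from $[n]$. A rubber level has exactly one non-cylinder, which carries all markings of its block.

Regard the non-cylinders as vertices. Regard the maximal chains of cylinders between them, including empty chains, as edges. There is no closed chain of cylinders, since the source is connected and $n\geq1$. An edge has a weight $w>0$ and crosses the node with gluing $\phi$ some number $h\ge0$ of times. This identifies the surviving configurations, together with their automorphisms, with the unlabeled tropical covers counted by $W(\sigma)$.

A chain of $c$ cylinders has $c+1$ nodes, so it contributes $w^{c+1}w^{-c}=w$. It matches the evaluations at its two ends through $\phi^h$. Together with the vertex classes of Lemma 3.1(b), this gives $\mathrm{mult}(\pi)/|\mathrm{Aut}\,\pi|$.

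Finally, the unlabeled covers are the orbits of $\mathrm{Aut}\,\Gamma$ on the labeled covers, and the stabilizers are the groups $\mathrm{Aut}\,\pi$. So the sum is $W(\sigma)$. ∎

### 3.3 From toric cycles to tropical covers

We now allow any $d\ge0$, with the same definition of $W(\sigma)$.

**Proposition 3.4 (independence of the conditions).** *For integer $m\times n$ matrices $A,B$ and general $p$,*
$$C_d^{\mathrm{trop}}(A,B;p)=\frac1{m!}\sum_\sigma\det A_\sigma\,\det B_\sigma\;W(\sigma),$$
*where $\sigma$ runs over the ordered partitions of $[n]$ into $m$ blocks.*

*Proof.* For $m=0$ both sums are empty, so let $m\geq1$. We need two relations among the classes $W(\sigma)$.

First, move the base point of $E_{\mathbb T}$ past the first vertex. This preserves the degree and changes $h$ as in (2.3). Hence

$$W(S_1,S_2,\dots,S_m)=W(S_2,\dots,S_m,S_1).\tag{3.1}$$

Second, fix an ordered partition of $[n]$ into $m-1$ blocks, one block $S$ of it, and elements $i,j\in S$. Prepend the block $\{o\}$ to obtain a stratum of $L_{[n]}$. The ratio of the coordinates of $i$ and $j$ is a rational function on this stratum. It has simple zeros and poles where $S$ splits into two blocks that separate $i$ from $j$, with the sign given by their order. Apply $\Psi_{[n],\emptyset}$ to its divisor. By Lemma 3.3,

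$$\sum_{S=S'\sqcup S''}\big(\mathbf 1_{S'}(i)-\mathbf 1_{S'}(j)\big)\,W(\dots,S',S'',\dots)=0,\tag{3.2}$$

where $S'$ and $S''$ are nonempty. For $d=0$ this relation is trivial, since covers of degree zero have a single vertex.

Let $\Sigma=\{0\le y_1\le\dots\le y_m\le1\}$. Consider the following singular chain with coefficients in $H_*(\mathcal M)$:

$$\mathcal Z=\sum_\sigma\det B_\sigma\,W(\sigma)\cdot\big[A_\sigma\colon\Sigma\to E_{\mathbb T}^m\big].$$

We claim that $\mathcal Z$ is a cycle.

On a face $y_v=y_{v+1}$, the map $A_\sigma$ depends only on the partition obtained by merging the blocks $S'=S_v$ and $S''=S_{v+1}$ into one block $S$. Fix the merged partition, and add column $v$ of $B_\sigma$ to column $v+1$. This shows that $\det B_\sigma$ is a linear function of $\mathbf 1_{S'}\in\mathbb Q^S$ that vanishes at $\mathbf 1_S$. Such a function is a combination of differences $\mathbf 1_{S'}(i)-\mathbf 1_{S'}(j)$. So these faces cancel by (3.2).

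The face $y_1=0$ for $(S_1,\dots,S_m)$ and the face $y_m=1$ for $(S_2,\dots,S_m,S_1)$ are the same singular simplex. Their boundary signs differ by $(-1)^m$, and their determinants differ by $(-1)^{m-1}$. So they cancel by (3.1). This proves the claim.

The class of $\mathcal Z$ is a multiple of the fundamental class of $E_{\mathbb T}^m$. Computing this multiple as the local degree at $p$ gives $C_d^{\mathrm{trop}}(A,B;p)$. Computing it by integrating the volume form gives the right-hand side, because $\Sigma$ has volume $1/m!$. ∎

*Proof of Theorem 2.7.* Define a linear map on $H^*(E^n)$ by

$$C_d'(\gamma)=\sum_{m\ge1}\frac1{m!}\sum_{\sigma=(S_1,\dots,S_m)}W(\sigma)\int_{E^m}\iota_\sigma^*\gamma .$$

It is $\mathrm{SL}_2$-invariant. By (2.1) and Proposition 3.4, $C_d'(\gamma_{A,B})=C_d^{\mathrm{trop}}(A,B;p)$ for all $A,B$ and all general $p$. We must show that $C_d=C_d'$.

*Degree zero.* The moduli space for $Y$ is the free quotient of $\overline{\mathcal M}_{g,n}(X)\times E'$ by $\mathbb Z/N$, where we take all curve classes of $X$ over $\eta$. Its virtual class pulls back to $(-1)^g\lambda_g\cap[\overline{\mathcal M}_{g,n}(X)]^{\mathrm{vir}}\times[E']$. The degree $N$ of the quotient cancels the degree of $E'\to E$. Since $\mathrm{DR}_g(0)=(-1)^g\lambda_g$, we obtain the contribution of the graph without edges. This is $C_0'$.

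*Positive degree.* By Lemma 2.2(b), it suffices to compare the values on $\gamma_{A,A}$ for an elementary matrix $A$ with $m$ rows. Choose a small general vector $c\in\mathbb R^m$, and split it into $c_I$ and $c_J$ for each compatible pair.

The displacement rule [FS, Section 4] states that

$$[T_I]=\sum_{\sigma_1}\big[\mathbb Z^I:\ker A_I+\Lambda_{\sigma_1}\big]\,[V(\sigma_1)].$$

Here $\Lambda_{\sigma_1}$ is the lattice spanned by the cone of $\sigma_1$. The sum runs over the cones whose span is complementary to $\ker A_I$ and which meet $\{A_Iy=c_I\}$. The same formula holds for $J$. Insert these expressions into Lemma 3.2 and apply Lemma 3.3.

Suppose that $J\ne\emptyset$. All rows of $A_J$ are differences, so $(1,\dots,1)\in\ker A_J$. If $\{o\}$ is a block of $\sigma_2$, this vector also lies in the span of the cone of $\sigma_2$, and so that cone does not occur. The other cones contribute zero. Hence only $I=[n]$ contributes.

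The remaining cones are given by an ordered partition $\sigma$ of $[n]$ into $m$ blocks, together with a place for the block $\{o\}$. As this place varies, the cones fill the region $\{y_1\le\dots\le y_m\}\subset\mathbb R^m$.

Every row of $A_\sigma$ is $0$, $\mathbf e_v$ or $\mathbf e_u-\mathbf e_v$. Such a matrix is totally unimodular, so $\det A_\sigma\in\{0,\pm1\}$. The lattice indices that occur equal $|\det A_\sigma|=1$. Therefore

$$C_d(\gamma_{A,A})=\sum_\sigma W(\sigma),\tag{3.3}$$

summed over those $\sigma$ for which $A_\sigma$ is invertible and $A_\sigma^{-1}c$ has increasing coordinates.

Now take $p=A\cdot(\tfrac12,\dots,\tfrac12)+c$. If $A_\sigma$ is invertible, then $A_\sigma y=p$ has exactly one solution in $E_{\mathbb T}^m$, namely $y=(\tfrac12,\dots,\tfrac12)+A_\sigma^{-1}c$. It lies in $(0,1)^m$ because $c$ is small. Its weight in Definition 2.6 is $|\det A_\sigma|=1$. So the right-hand side of (3.3) is $C_d^{\mathrm{trop}}(A,A;p)=C_d'(\gamma_{A,A})$. ∎
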